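\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Hydrophobic--polar chains on the cubic lattice:\\
folding to more than two fifths of the optimum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Dill's hydrophobic--polar model of protein folding on $\mathbf Z^3$. Finding an optimal fold is NP-hard. Hart and Istrail showed in 1995 how to obtain asymptotically $3/8$ of the optimal number of contacts in polynomial time, and Newman and Ruhl raised this ratio to $0.37501$ in 2004.

We prove that every chain with at least $M$ hydrophobic monomers of each parity has a fold with at least $\frac{11}{4}(2-\sqrt2)M-O(\sqrt M)$ contacts. The fold can be computed in quadratic time, and gives the asymptotic approximation ratio $\frac{11}{16}(2-\sqrt2)=0.4027\ldots$

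The main new ingredient is a two-layer fold in which the two strands of a hairpin can exchange parities arbitrarily often, with no net loss of contacts.\medskip

\noindent\emph{Keywords:} Protein folding, HP model, self-avoiding walk, approximation algorithm, necklace folding.\medskip

\noindent\emph{AMS 2020 subject classification:} Primary: 68W25; Secondary: 92D20, 68R15.
\end{abstract}

\section{Introduction and main results}

\subsection{The hydrophobic--polar model}

In the model of Dill \cite{D85}, a protein is a \emph{chain} $q=(q_0,\ldots,q_{N-1})$ of zeros and ones. Monomer $i$ is \emph{hydrophobic} if $q_i=1$ and \emph{polar} if $q_i=0$. A \emph{conformation} is a self-avoiding nearest-neighbor path $S=(S_0,\ldots,S_{N-1})$ in $\mathbf Z^3$. Consecutive monomers are said to be \emph{bonded}. Two hydrophobic monomers form a \emph{contact} if they occupy adjacent sites and are not bonded. Thus the number of contacts is
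\begin{equation}
H(S):=\sum_{i+1<j}q_iq_j\,\mathbf 1_{\{\|S_i-S_j\|=1\}},
\end{equation}
and the folding problem asks for a conformation that achieves $H^\star:=\max_S H(S)$.

Define
\begin{equation}
M:=\min\Big(\sum_{i\text{ even}}q_i\,,\ \sum_{i\text{ odd}}q_i\Big).
\end{equation}
The lattice is bipartite, so every contact joins an even monomer to an odd one. A monomer takes part in at most four contacts, or five if it is an end of the chain. This gives the parity bound of Hart and Istrail \cite{HI96},
\begin{equation}\label{eq:parity}
H^\star\leqslant 4M+2.
\end{equation}

The folding problem is NP-hard on the cubic lattice \cite{BL98} and on the square lattice \cite{CGPPY98}. Hart and Istrail \cite{HI96} gave the first algorithms with a performance guarantee. They cut the chain into two strands, pair the odd hydrophobic monomers of one strand with the even ones of the other, and store everything else in loops. This yields about $M/2$ pairs. On the cubic lattice each pair can be made to produce three contacts, whence the asymptotic ratio $3/8$. On the square lattice their ratio was $1/4$, which Newman \cite{N02} improved to $1/3$ by closing the chain into a ring and folding it along a staircase.

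More than $M/2$ pairs become available if each strand may contribute monomers of both parities. Lyngs\o{} and Pedersen \cite{LP99} formulated the resulting matching problem on a ring, which is also known as necklace folding \cite{CBKL20}. The geometric difficulty is that each exchange of parities between the strands disturbs the fold, and the number of exchanges can be of order $M$. Newman and Ruhl \cite{NR04} obtained a ratio close to $0.439$ on the cubic lattice for chains in which the parity of the hydrophobic monomers seldom changes. By combining this with a separate construction for the other chains, they reached $0.37501$ in general. To our knowledge this has remained the best guarantee. We refer to \cite{IL09} for a survey. The ratio $4/10$ of \cite{HI97} concerns a different model, in which the chain carries side chains.

The rest of this section states our theorem and the two propositions behind it, one geometric and one combinatorial. Section~\ref{sec:proofs} contains the proofs. Some elementary properties of an auxiliary walk are checked in the appendix.

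\subsection{The approximation ratio}

Throughout, we write
\begin{equation}
\gamma:=2-\sqrt2=0.5857\ldots
\end{equation}
All constants implied by the notation $O(\cdot)$ are absolute, and running times count arithmetic operations.

\begin{theorem}\label{thm:main}
There are a constant $C$ and a deterministic algorithm which, given any chain of length $N$, computes in time $O(N^2)$ a conformation $S$ in $\mathbf Z^3$ with
\begin{equation}
H(S)\geqslant \frac{11}{4}\gamma M-C\sqrt M.
\end{equation}
\end{theorem}

Together with \eqref{eq:parity}, this has the following consequence.

\begin{corollary}\label{cor:ratio}
The conformation of Theorem \ref{thm:main} satisfies
\begin{equation}
H(S)\geqslant \frac{11}{16}(2-\sqrt2)\,H^\star-O\big(\sqrt{H^\star}\big).
\end{equation}
In particular, $H(S)\geqslant 0.4027\,H^\star$ as soon as $H^\star$ exceeds an absolute constant.
\end{corollary}

As in \cite{HI96,NR04}, the ratio is asymptotic. We do not claim that it is optimal, and we do not know whether $0.439$ can be guaranteed for all chains.

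\subsection{From pairings to conformations}

It is convenient to work with closed chains. A \emph{ring} is a sequence $(q_i)_{i\in\mathbf Z}$ of zeros and ones with period $2n\geqslant4$, whose monomers are the residues modulo $2n$. Its conformations are the closed self-avoiding paths of length $2n$. Contacts are defined as before, except that monomers $2n-1$ and $0$ are now bonded.

\emph{Dimer} $i$ consists of the monomers $2i$ and $2i+1$. We set
\begin{equation}
a_i:=q_{2i},\qquad b_i:=q_{2i+1}.
\end{equation}
A \emph{pairing} of length $L$ consists of integers
\begin{equation}\label{eq:nested}
s_1<\cdots<s_L<t_L<\cdots<t_1<s_1+n,
\end{equation}
together with an \emph{orientation} $(d_k,e_k)\in\{(s_k,t_k),(t_k,s_k)\}$ of each pair such that
\begin{equation}
a_{d_k}=b_{e_k}=1.
\end{equation}
In words, dimer $d_k$ supplies an even hydrophobic monomer and dimer $e_k$ an odd one. The orientation may change freely with $k$. The \emph{weight} of the pairing is
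\begin{equation}\label{eq:w}
W:=\sum_{k=1}^L w(d_k,e_k),\qquad
w(d,e):=\frac{11}{4}+\frac34(b_d+a_e)-\frac12(b_{d-1}+a_{e+1}).
\end{equation}

\begin{proposition}[The two layers]\label{prop:geom}
Given a ring and a pairing of length $L$ and weight $W$, one can compute in time $O(n^2)$ a conformation of the ring with at least $W-O(\sqrt L)$ contacts.
\end{proposition}

The construction uses loops as in \cite{HI96} and staircases as in \cite{N02,NR04}. The new feature is that two staircases share one diagonal line of sites, which they fill in turns. For this reason the weight contains no term that counts the changes of orientation.

\subsection{Pairings of large weight}

The last two terms of $w$ reward hydrophobic bonds inside dimers and penalize hydrophobic bonds between dimers. The numbers of such bonds are, respectively,
\begin{equation}
\omega:=\sum_{i=0}^{n-1}a_ib_i,\qquad \theta:=\sum_{i=0}^{n-1}b_ia_{i+1}.
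\end{equation}
Shifting the labels of the monomers by one exchanges $\omega$ and $\theta$, so we can always arrange that $\theta\leqslant\omega$. This is enough for the rewards to pay for the penalties.

\begin{proposition}\label{prop:pair}
Suppose that a ring satisfies
\begin{equation}\label{eq:normal}
\sum_{i=0}^{n-1}a_i=\sum_{i=0}^{n-1}b_i=M\geqslant1
\qquad\text{and}\qquad\theta\leqslant\omega.
\end{equation}
Then one can compute in time $O(n^2)$ a pairing of weight $W\geqslant\frac{11}{4}\gamma M-3$.
\end{proposition}

The proof runs a bounded walk along the ring, uses it to mark pairs of positions, and sorts the marked pairs into the level sets of a monotone function. This device is due to Hamai \cite{H26}, who used it to find long common subsequences in binary codes, with the same constant $\gamma$. We need a cyclic and weighted version, in which a dimer with two hydrophobic monomers can play either role. We prove that version in full.

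\begin{remark}
The constant $\frac{11}{4}\gamma$ in Proposition \ref{prop:pair} cannot be increased. For every $\varepsilon>0$, Cs\'oka, Bl\'azsik, Kir\'aly and Lenger \cite{CBKL20} construct arbitrarily long necklaces of $M$ red and $M$ blue beads in which every nested family of red--blue pairs has at most $(\gamma+\varepsilon)M$ members. Replace each red bead by $1000$ and each blue bead by $0100$. The resulting ring satisfies \eqref{eq:normal}, and every pair in a pairing has weight $11/4$.\qed
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Closing the chain (proofs of Theorem \ref{thm:main} and Corollary \ref{cor:ratio})}

We first deduce the main results from the two propositions.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $M=0$, a straight path will do. Otherwise, append zeros until the length of the chain is even and at least $4$. Change ones into zeros until each parity class has exactly $M$ ones, and close the chain into a ring. After a shift of the labels if necessary, \eqref{eq:normal} holds.

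Take the pairing given by Proposition \ref{prop:pair}. Its length is at most $M$, because the dimers $d_k$ are distinct modulo $n$ and $a_{d_k}=1$. Proposition \ref{prop:geom} then gives a conformation of the ring with at least $\frac{11}{4}\gamma M-O(\sqrt M)$ contacts. Restrict it to the original $N$ monomers. Every contact of the ring joins two monomers that are hydrophobic and not bonded in the original chain, so it remains a contact.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ratio}]
We may assume that $H^\star\geqslant1$. Since $H^\star\geqslant H(S)$, the theorem shows that $M=O(H^\star)$. Use this in the error term, and use $M\geqslant(H^\star-2)/4$ in the main term.
\end{proof}

\subsection{The two layers (proof of Proposition \ref{prop:geom})}

For integers $u\equiv v\pmod 2$ and $z\in\mathbf Z$, write
\begin{equation}
[u,v,z]:=\Big(\frac{u+v}{2}\,,\frac{u-v}{2}\,,z\Big)\in\mathbf Z^3.
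\end{equation}
The six neighbors of $[u,v,z]$ are the four sites $[u\pm1,v\pm1,z]$ and the two sites $[u,v,z\pm1]$. In the planes $z=0$ and $z=1$, we call the sites with $v=0$ \emph{spine sites} and those with $v=\pm1$ \emph{side sites}.

Because $W\leqslant17L/4$, we may assume that $L\geqslant100$. Set
\begin{equation}
r:=\lceil\sqrt L\,\rceil,\qquad m:=\lfloor(L-r-4)/2\rfloor.
\end{equation}
The conformation depends on two parameters, $\varepsilon\in\{-1,1\}$ and $\delta\in\{0,\ldots,r-1\}$. For $1\leqslant j\leqslant m$ put
\begin{equation}
k(j):=2m+5+\delta-j,
\end{equation}
so that $m+5\leqslant k(m)<\cdots<k(1)\leqslant L$. Pair $j$ will lie in the plane $z=0$, and pair $k(j)$ above it in the plane $z=1$.

For $1<j<m$ define
\begin{equation}
\alpha_j:=\mathbf 1_{\{d_j=t_j\}},\qquad
\beta_j:=\mathbf 1_{\{e_{k(j)}=t_{k(j)}\}},
\end{equation}
and at the two ends set $\alpha_1=\beta_1:=0$ and $\alpha_m=\beta_m:=1$. For $1\leqslant j\leqslant m$ we place four dimers as follows; see Figure \ref{fig:layer}.
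\begin{equation}\label{eq:table}
\begin{array}{c|c|c}
\text{dimer}&\text{even monomer}&\text{odd monomer}\\ \hline
s_j&[2j,\,2\alpha_j,\,0]&[2j+1,\,1,\,0]\\
t_j&[2j,\,2(\alpha_j-1),\,0]&[2j-1,\,-1,\,0]\\
s_{k(j)}&[2j+1,\,\varepsilon,\,1]&[2j,\,2\varepsilon\beta_j,\,1]\\
t_{k(j)}&[2j-1,\,-\varepsilon,\,1]&[2j,\,2\varepsilon(\beta_j-1),\,1]
\end{array}
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75]
\draw[gray,dotted] (0.3,0)--(11.7,0);
\draw[very thick] (2,0)--(3,1) (4,0)--(5,1) (6,2)--(7,1)
 (8,2)--(9,1) (10,0)--(11,1);
\draw[very thick] (1,-1)--(2,-2) (3,-1)--(4,-2) (5,-1)--(6,0)
 (7,-1)--(8,0) (9,-1)--(10,-2);
\draw[dashed] (3,1)--(4,0) (5,1)--(6,2) (7,1)--(8,2) (9,1)--(10,0);
\draw[dashed] (2,-2)--(3,-1) (4,-2)--(5,-1) (6,0)--(7,-1) (8,0)--(9,-1);
\foreach \x/\y in {2/0,4/0,6/0,8/0,10/0,1/-1,3/-1,7/1,9/1,9/-1}
 {\fill (\x,\y) circle (5pt);}
\foreach \x/\y in {3/1,5/1,6/2,8/2,11/1,2/-2,4/-2,5/-1,7/-1,10/-2}
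 {\draw[fill=white] (\x,\y) circle (5pt);}
\node[right] at (11.8,1.3) {dimers $s_j$};
\node[right] at (11.8,0) {spine};
\node[right] at (11.8,-1.3) {dimers $t_j$};
\end{tikzpicture}
\caption{Five consecutive pairs in the plane $z=0$, in the coordinates $(u,v)$, with $\alpha_j=0,0,1,1,0$. Black monomers are hydrophobic and solid edges are dimers. Each dashed edge is either a bond or the base of a vertical hairpin.}
\label{fig:layer}
\end{figure}

\begin{lemma}\label{lem:saw}
For every $(\varepsilon,\delta)$, the placement \eqref{eq:table} extends to a conformation $S^{\varepsilon,\delta}$ of the ring.
\end{lemma}

To state the second lemma, we write $w(d_k,e_k)=\frac12(w_k^-+w_k^+)$, where
\begin{equation}
w_k^-:=\frac{11}{4}+\frac32b_{d_k}-b_{d_k-1},\qquad
w_k^+:=\frac{11}{4}+\frac32a_{e_k}-a_{e_k+1}.
\end{equation}

\begin{lemma}\label{lem:contacts}
If $\varepsilon$ and $\delta$ are independent and uniformly distributed, then
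\begin{equation}\label{eq:EH}
\mathrm E\,H(S^{\varepsilon,\delta})\geqslant
\sum_{k\leqslant L/2}w_k^-+\sum_{k>L/2}w_k^+-O(\sqrt L).
\end{equation}
\end{lemma}

The proposition follows quickly from these two lemmas, which we prove afterwards.

\begin{proof}[Proof of Proposition \ref{prop:geom}]
The integers $\tilde s_k:=t_{L+1-k}$ and $\tilde t_k:=s_{L+1-k}+n$ also satisfy \eqref{eq:nested}. They describe the same pairs of dimers in the opposite order, and we keep the roles of the two dimers in each pair. Lemma \ref{lem:contacts}, applied to this second pairing, gives \eqref{eq:EH} with $w^-$ and $w^+$ exchanged. The average of the two lower bounds is $W-O(\sqrt L)$. Hence one of the $4r$ conformations obtained from the two pairings has at least that many contacts. Each of them can be built and evaluated in time $O(n\log n)$, and $r=O(\sqrt n)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:saw}]
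The sites in \eqref{eq:table} are distinct, and the two monomers of each dimer are adjacent. Around the ring, the placed dimers occur in the order
\begin{equation}
s_1,\ldots,s_m,\quad s_{k(m)},\ldots,s_{k(1)},\quad
t_{k(1)},\ldots,t_{k(m)},\quad t_m,\ldots,t_1.
\end{equation}
We must join the odd monomer of each of them to the even monomer of the next one, using exactly the monomers in between. The number of those monomers is always even.

If $x,y$ are adjacent sites and $f$ is a lattice unit vector orthogonal to $y-x$, the path
\begin{equation}
x,\ x+f,\ \ldots,\ x+cf,\ y+cf,\ \ldots,\ y+f,\ y
\end{equation}
is a \emph{hairpin} over the edge $xy$ in direction $f$. It absorbs $2c$ monomers. For $c=0$ it is the edge itself.

All but two of the required connections are between adjacent sites of one plane. With $1\leqslant j<m$, they are
\begin{equation}
\begin{array}{l|l}
s_j\to s_{j+1}&[2j+1,1,0]\to[2j+2,2\alpha_{j+1},0]\\
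t_{j+1}\to t_j&[2j+1,-1,0]\to[2j,2(\alpha_j-1),0]\\
t_1\to s_1&[1,-1,0]\to[2,0,0]\\ \hline
s_{k(j+1)}\to s_{k(j)}&[2j+2,2\varepsilon\beta_{j+1},1]\to[2j+1,\varepsilon,1]\\
t_{k(j)}\to t_{k(j+1)}&[2j,2\varepsilon(\beta_j-1),1]\to[2j+1,-\varepsilon,1]\\
s_{k(1)}\to t_{k(1)}&[2,0,1]\to[1,-\varepsilon,1].
\end{array}
\end{equation}
These edges have pairwise distinct endpoints. We put downward hairpins over those in the plane $z=0$, and upward hairpins over those in the plane $z=1$. Whatever their lengths, the hairpins are disjoint, and they lie in the region $u\leqslant2m$.

It remains to make the connections $s_m\to s_{k(m)}$ and $t_{k(m)}\to t_m$. Each has at least eight monomers at its disposal, since $k(m)\geqslant m+5$. Abbreviate $\langle u,v,z\rangle:=[2m+u,v,z]$. We must join $\langle1,1,0\rangle$ to $\langle1,\varepsilon,1\rangle$, and $\langle0,0,1\rangle$ to $\langle0,0,0\rangle$. The first two of these sites are the only occupied sites outside the region $u\leqslant 2m$.

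If $\varepsilon=1$, both pairs of sites are vertical edges. We put a hairpin in direction $[1,1,0]$ over the first and a hairpin in direction $[1,-1,0]$ over the second. The new sites have $v\geqslant2$ and $v\leqslant-1$ respectively, so there is no collision.

If $\varepsilon=-1$, we start from the path
\begin{equation}
\langle1,1,0\rangle,\ \langle2,0,0\rangle,\ \langle2,0,1\rangle,\ \langle1,-1,1\rangle
\end{equation}
and the path
\begin{equation}
\begin{gathered}
\langle0,0,1\rangle,\ \langle1,1,1\rangle,\ \langle1,1,2\rangle,\
\langle2,0,2\rangle,\ \langle3,-1,2\rangle,\\
\langle3,-1,1\rangle,\ \langle3,-1,0\rangle,\ \langle2,-2,0\rangle,\
\langle1,-1,0\rangle,\ \langle0,0,0\rangle.
\end{gathered}
\end{equation}
They are disjoint, and have two and eight interior sites respectively. Lengthen the first by a hairpin in direction $[1,1,0]$ over its vertical edge. Lengthen the second by a hairpin in direction $[1,-1,0]$ over the edge from $\langle3,-1,1\rangle$ to $\langle3,-1,0\rangle$. The new sites are $\langle2+i,i,z\rangle$ and $\langle3+i,-1-i,z\rangle$ with $i\geqslant1$ and $z\in\{0,1\}$. They are distinct and unoccupied.
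\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:contacts}]
We count four disjoint families of contacts.

\emph{Contacts in the plane $z=0$.} For $2\leqslant j\leqslant m-1$, the spine site $[2j,0,0]$ holds the hydrophobic monomer $2d_j$. The odd monomers of $s_j$ and $t_j$ occupy side sites, and $1+b_{d_j}$ of them are hydrophobic. When $3\leqslant j\leqslant m-2$, each of them is adjacent to two of the above spine sites. This gives $\sum_{j=3}^{m-2}2(1+b_{d_j})$ adjacent hydrophobic pairs. We must discard those that are bonded. Monomer $2d_j$ is bonded to exactly $b_{d_j}+b_{d_j-1}$ hydrophobic monomers, so the number of contacts is at least
\begin{equation}\label{eq:c1}
\sum_{j=1}^m\big(2+b_{d_j}-b_{d_j-1}\big)-O(1).
\end{equation}

\emph{Contacts in the plane $z=1$.} Here the spine holds the monomers $2e_{k(j)}+1$, and the side sites hold even monomers. The same count gives at least
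\begin{equation}\label{eq:c2}
\sum_{j=1}^m\big(2+a_{e_{k(j)}}-a_{e_{k(j)}+1}\big)-O(1).
\end{equation}

\emph{Contacts between the spines.} Monomers placed by \eqref{eq:table} in different planes are never bonded. Hence the two spines form at least $m-2$ contacts with each other.

\emph{Contacts between side sites.} Let $2\leqslant j\leqslant m-1$. The two side sites with $u=2j+1$ in the upper plane hold the even monomers of $s_{k(j)}$ and $t_{k(j)-1}$, in an order decided by $\varepsilon$. Those with $u=2j-1$ hold the even monomers of $s_{k(j)+1}$ and $t_{k(j)}$. Therefore the odd monomers of $s_j$ and of $t_j$ lie under a hydrophobic monomer with respective probabilities
\begin{equation}
\tfrac12\mathrm E\big[a_{s_{k(j)}}+a_{t_{k(j)-1}}\big]
\qquad\text{and}\qquad
\tfrac12\mathrm E\big[a_{s_{k(j)+1}}+a_{t_{k(j)}}\big].
\end{equation}
The index $k(j)$ is uniform on $r$ consecutive integers, so shifting it by one changes the mean of a $\{0,1\}$-valued function by at most $1/r$. Since $a_{s_k}+a_{t_k}=1+a_{e_k}$, both probabilities are at least $\frac12(1+\mathrm Ea_{e_{k(j)}})-\frac1{2r}$. The expected number of vertical contacts made by these two monomers is thus at least
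\begin{equation}\label{eq:c4}
\tfrac12(1+b_{d_j})\big(1+\mathrm Ea_{e_{k(j)}}\big)-\frac1r
\geqslant\tfrac12\big(1+b_{d_j}+\mathrm Ea_{e_{k(j)}}\big)-\frac1r.
\end{equation}

Adding the four contributions, we obtain
\begin{equation}
\mathrm E\,H(S^{\varepsilon,\delta})\geqslant
\sum_{j=1}^m w_j^-+\mathrm E\sum_{j=1}^m w^+_{k(j)}-O(1+m/r).
\end{equation}
The terms $w_k^\pm$ are bounded, and the two ranges of summation differ from those in \eqref{eq:EH} by $O(r)$ indices. Both $r$ and $m/r$ are $O(\sqrt L)$, which proves the lemma.
\end{proof}

\subsection{The level sets (proof of Proposition \ref{prop:pair})}\label{sec:levels}

We assume \eqref{eq:normal} from now on. Fix an integer $\lambda\geqslant0$, and let $(h_i)_{i\in\mathbf Z}$ be the $n$-periodic solution of
\begin{equation}\label{eq:walk}
h_i=\min\big(\lambda\,,\max(0\,,h_{i-1}+a_i-b_i)\big)
\end{equation}
that is constructed in the appendix. Dimer $i$ is called
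\begin{itemize}
\item a \emph{rise} if $h_i=h_{i-1}+1$, and a \emph{fall} if $h_i=h_{i-1}-1$;
\item a \emph{stall} if $a_i\neq b_i$ and $h_i=h_{i-1}$;
\item \emph{full} if $a_i=b_i=1$, and \emph{empty} if $a_i=b_i=0$.
\end{itemize}
For $1\leqslant j\leqslant\lambda$, let $\nu_j$ be the number of rises from $j-1$ to $j$ in one period. By periodicity, it is also the number of falls from $j$ to $j-1$. Define
\begin{equation}
K=K_\lambda:=\omega+\sum_{j=1}^\lambda\nu_j,\qquad
R:=\sum_{j=1}^\lambda\nu_j^2,\qquad Q:=2M-K.
\end{equation}
A period contains $M-K$ stalls with $a_i=1$, all at height $\lambda$, and $M-K$ stalls with $b_i=1$, all at height $0$. In particular $K\leqslant M\leqslant Q$.

We introduce two nondecreasing counters by $A_0:=h_0$, $B_0:=0$, and
\begin{equation}
(A_i-A_{i-1},\,B_i-B_{i-1}):=
\begin{cases}
(1,0)&\text{if $i$ is a rise},\\
(0,1)&\text{if $i$ is a fall},\\
(1,1)&\text{if $i$ is a stall or is full},\\
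(0,0)&\text{if $i$ is empty}.
\end{cases}
\end{equation}
Then $A_i-B_i=h_i$, and each counter increases by $K+2(M-K)=Q$ over a period. Consequently the symmetric function
\begin{equation}
\Psi(s,t):=\max(A_s+B_t\,,\,B_s+A_t)
\end{equation}
is nondecreasing in both variables and satisfies
\begin{equation}\label{eq:period}
\Psi(t,s+n)=\Psi(s,t)+Q.
\end{equation}

Let $\eta_i:=(h_{i-1}+h_i)/2$. We say that $(d,e)\in\mathbf Z^2$ is \emph{admissible} if
\begin{equation}
a_d=b_e=1\qquad\text{and}\qquad\eta_d\geqslant\eta_e.
\end{equation}
Both $(d,e)$ and $(e,d)$ are admissible exactly when $d$ and $e$ are full and $\eta_d=\eta_e$. In that case we set $p(d,e):=1/2$. We set $p(d,e):=1$ for the other admissible pairs, and $p(d,e):=0$ for the rest. Finally, for $\ell\in\mathbf Z$, let $\mathcal P_\ell$ be the set of all $(s,t)$ such that $s<t<s+n$, $\Psi(s,t)=\ell$, and at least one of $(s,t)$ and $(t,s)$ is admissible.

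We need three lemmas.

\begin{lemma}\label{lem:level}
Every nonempty $\mathcal P_\ell$ can be enumerated as $(s_k,t_k)_{1\leqslant k\leqslant L}$ in such a way that \eqref{eq:nested} holds.
\end{lemma}

\begin{lemma}\label{lem:total}
For every $\lambda\geqslant0$,
\begin{equation}
\sum_{0\leqslant d,e<n}p(d,e)\,w(d,e)\geqslant\frac{11}{4}\gamma MQ+\Delta_\lambda,
\end{equation}
where, with $x^+:=\max(x,0)$,
\begin{equation}\label{eq:Delta}
\Delta_\lambda:=\frac{11}{8}\big[R-(K-\gamma M)^2\big]
+\frac{\omega}{4}(2M-3K)+\mathbf 1_{\{\lambda=0\}}\frac\omega2(2\omega-M)^+.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:choice}
There exists $\lambda\in\{0,\ldots,M\}$ such that $\Delta_\lambda\geqslant0$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:pair}]
Choose $\lambda$ as in Lemma \ref{lem:choice}. Give each pair of $\mathcal P_\ell$ an admissible orientation, taking one of larger weight when there are two. By Lemma \ref{lem:level}, this makes $\mathcal P_\ell$ a pairing. Let $W_\ell$ be its weight.

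The map $(s,t)\mapsto(t,s+n)$ is a bijection of $\{(s,t):s<t<s+n\}$, and its orbits correspond to the unordered pairs of distinct residues modulo $n$. By \eqref{eq:period}, each orbit has exactly one point at which $\Psi\in\{1,\ldots,Q\}$. It follows that
\begin{equation}
\sum_{\ell=1}^Q W_\ell\geqslant
\sum_{\substack{0\leqslant d,e<n\\ d\neq e}}p(d,e)\,w(d,e).
\end{equation}
The missing terms $d=e$ come from the $\omega$ full dimers, and each is at most $17/8$. Since $\omega\leqslant Q$, Lemma \ref{lem:total} shows that the average of $W_1,\ldots,W_Q$ is at least $\frac{11}{4}\gamma M-\frac{17}{8}$.

For each $\lambda$, the walk and $\Delta_\lambda$ are computed in time $O(n)$. Once $\lambda$ is chosen, one pass through the pairs of residues computes all of the $W_\ell$. The best level is therefore found in time $O(n^2)$.
\end{proof}

We now prove the lemmas in order.

\begin{proof}[Proof of Lemma \ref{lem:level}]
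We claim that every admissible pair satisfies
\begin{equation}\label{eq:corner}
\Psi(d-1,e)<\Psi(d,e)\qquad\text{and}\qquad\Psi(d,e-1)<\Psi(d,e).
\end{equation}
Because $a_d=b_e=1$, the counter $A$ increases at $d$ and the counter $B$ increases at $e$. Moreover $d$ is not a fall and $e$ is not a rise, so that
\begin{equation}\label{eq:chain}
h_d\geqslant\eta_d\geqslant\eta_e\geqslant h_e.
\end{equation}
The two terms in the definition of $\Psi(d,e)$ differ by $(A_d+B_e)-(B_d+A_e)=h_d-h_e$. If $h_d>h_e$, the first term is strictly larger than the second. It drops when either argument is decreased, and \eqref{eq:corner} follows. If $h_d=h_e$, equality holds throughout \eqref{eq:chain}, so each of $d$ and $e$ is a stall or is full. Then both terms drop, and \eqref{eq:corner} follows again.

By \eqref{eq:corner}, and because $\Psi$ is symmetric and monotone, two distinct points $(s,t)$ and $(s',t')$ of $\mathcal P_\ell$ cannot satisfy both $s\leqslant s'$ and $t\leqslant t'$. Thus the first coordinates are distinct, and $t$ decreases strictly as $s$ increases. The constraint $0<t-s<n$ shows that $\mathcal P_\ell$ is finite, and gives $s_L<t_L$ and $t_1<s_1+n$.
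\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:total}]
All sums run over one period. We treat the three terms of \eqref{eq:w} separately.

There are $M^2$ pairs with $a_d=b_e=1$. If $d$ is a stall then $\eta_d=\lambda$, and if $e$ is a stall then $\eta_e=0$. In both cases $p(d,e)=1$. In the remaining $K^2$ pairs, $d$ is a rise or is full, and $e$ is a fall or is full. The values of $\eta$ on these two classes of dimers form the same multiset. Hence exactly half of those pairs with $\eta_d\neq\eta_e$ are admissible. A tie $\eta_d=\eta_e$ occurs either between two full dimers, with $p=1/2$, or between a rise and a fall, with $p=1$. There are $R$ ties of the second kind. Therefore
\begin{equation}\label{eq:t1}
\sum_{d,e}p(d,e)=M^2-\frac{K^2}{2}+\frac R2
=\gamma MQ+\frac{R-(K-\gamma M)^2}{2},
\end{equation}
where the last equality uses $\gamma^2-4\gamma+2=0$.

Next, fix a full dimer $f$ and consider $p(f,i)+p(i,f)$ as $i$ varies. This quantity equals $1$ if $i$ is full or is a stall. It equals $\mathbf 1_{\{j>h_f\}}$ for a rise from $j-1$ to $j$, and $\mathbf 1_{\{j\leqslant h_f\}}$ for a fall from $j$ to $j-1$. Its sum over $i$ is thus $\omega+2(M-K)+\sum_j\nu_j=Q$. For an admissible pair, $b_d$ and $a_e$ are the indicators that $d$ and $e$ are full. Summing over $f$, we get
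\begin{equation}\label{eq:t2}
\sum_{d,e}p(d,e)(b_d+a_e)=\omega Q.
\end{equation}

Finally, there are exactly $\theta$ dimers $d$ with $b_{d-1}=a_d=1$, and each has $\sum_ep(d,e)\leqslant M$. Hence $\sum_{d,e}p(d,e)b_{d-1}\leqslant\theta M\leqslant\omega M$. We can do better when $\lambda=0$. In that case $\eta$ vanishes, so $\sum_ep(d,e)=M-\omega/2$ for every full $d$. At most $M-\omega$ of the $\theta$ dimers are not full, and the bound becomes
\begin{equation}
\theta M-\frac\omega2(\theta+\omega-M)^+.
\end{equation}
This is nondecreasing in $\theta$, so we may replace $\theta$ by $\omega$. The same argument applies to the $\theta$ dimers $e$ with $b_e=a_{e+1}=1$. Thus
\begin{equation}\label{eq:t3}
\frac12\sum_{d,e}p(d,e)(b_{d-1}+a_{e+1})\leqslant
\omega M-\mathbf 1_{\{\lambda=0\}}\frac\omega2(2\omega-M)^+.
\end{equation}
The lemma follows from \eqref{eq:t1}, \eqref{eq:t2} and \eqref{eq:t3}, since $\frac34Q-M=\frac14(2M-3K)$.
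\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:choice}]
Let $x:=\omega/M\in[0,1]$. We distinguish three cases.

\emph{Case 1: $x\geqslant2/5$.} Take $\lambda=0$, for which $K=\omega$ and $R=0$. If $x\leqslant1/2$, then
\begin{equation}
\frac{\Delta_0}{M^2}=\frac{x(2-3x)}{4}-\frac{11}{8}(\gamma-x)^2
\geqslant\frac1{16}-\frac{11}{8}(0.186)^2>0.
\end{equation}
If $x\geqslant1/2$, then $|1-\gamma/x|\leqslant\sqrt2-1$. Because $(\sqrt2-1)^2<2/11$,
\begin{equation}
\frac{\Delta_0}{M^2}=\frac{x^2}{4}-\frac{11}{8}(x-\gamma)^2>0.
\end{equation}

\emph{Case 2: $x<2/5$ and $K_1>\gamma M$.} Take $\lambda=1$. Put $y:=\gamma M-\omega$ and $y':=K_1-\gamma M$, so that $y>0.18M$, $y'>0$ and $R=(y+y')^2$. Then
\begin{equation}
\Delta_1=\frac{11}{8}y^2+\frac{y'}{4}(11y-3\omega)+\frac{\omega M}{4}(2-3\gamma).
\end{equation}
All three terms are nonnegative, since $3\omega<1.2M<11y$ and $\gamma<2/3$.

\emph{Case 3: $x<2/5$ and $K_1\leqslant\gamma M$.} By Lemma \ref{lem:app}, $K_M=M$. Hence there is $\lambda\in\{1,\ldots,M-1\}$ with $K_\lambda\leqslant\gamma M<K_{\lambda+1}$. For this $\lambda$, the same lemma gives
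\begin{equation}
(\gamma M-K_\lambda)^2\leqslant(K_{\lambda+1}-K_\lambda)^2\leqslant\nu_1^2\leqslant R.
\end{equation}
Also $2M-3K_\lambda\geqslant(2-3\gamma)M>0$, and so $\Delta_\lambda\geqslant0$.
\end{proof}

\appendix
\section{The bounded walk}

We first construct the periodic solution of \eqref{eq:walk}. The maps
\begin{equation}
x\mapsto\min\big(c_+\,,\max(c_-\,,x+c)\big),\qquad c_-\leqslant c_+,
\end{equation}
are closed under composition, and their shifts $c$ add. Let $T$ be the composition of the steps \eqref{eq:walk} over $i=1,\ldots,n$. Its shift is $\sum_i(a_i-b_i)=0$, so $T\circ T=T$. Thus the walk started from $0$ at time $-n$ is $n$-periodic from time $0$ on. We let $h$ be the periodic extension to $\mathbf Z$ of that part of the walk. It is computed in two passes around the ring.

The comparison of two heights used below appears also in \cite[Section 2.1]{H26}.

\begin{lemma}\label{lem:app}
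We have $K_M=M$. Moreover, for every $\lambda\geqslant1$,
\begin{equation}
0\leqslant K_{\lambda+1}-K_\lambda\leqslant\nu_1,
\end{equation}
where $\nu_1$ refers to the walk of height $\lambda$.
\end{lemma}

\begin{proof}
Suppose that $K_\lambda<M$. Then there are stalls of both kinds, so the walk visits both $0$ and $\lambda$. Hence every $\nu_j$ is positive, and $\lambda\leqslant K_\lambda<M$. This proves the first assertion.

Let $h$ and $h'$ be the walks of heights $\lambda$ and $\lambda+1$. They start from the same value, and each step preserves the inequalities $h\leqslant h'\leqslant h+1$. In particular, a dimer with $(a_i,b_i)=(1,0)$ that is a stall for $h'$ is also a stall for $h$. It follows that $K_{\lambda+1}-K_\lambda$ counts, in one period, the dimers with
\begin{equation}\label{eq:special}
(a_i,b_i)=(1,0)\qquad\text{and}\qquad h_{i-1}=h'_{i-1}=\lambda.
\end{equation}
Just after such a dimer we have $h'-h=1$. The difference can return to $0$ only at a step at which $h$ stalls at $0$. Thus, between two successive dimers that satisfy \eqref{eq:special}, the walk $h$ climbs from $0$ to $\lambda$, and so makes a rise from $0$ to $1$. By periodicity there are at most $\nu_1$ such dimers in a period.
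\end{proof}

\end{document}
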